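\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Packing and covering by tetrahedra]{On the simultaneous lattice packing and covering constant of the tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the simultaneous lattice packing and covering constant of the tetrahedron is $11/6$. It is attained by the densest lattice packing, and also by a second, thinner one.
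\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body and let $\Lambda\subset\R^n$ be a lattice of full rank. We write
\begin{align*}
\lambda(K,\Lambda)&=\min\{\rho>0:\rho(K-K)\cap\Lambda\neq\{0\}\},\\
\mu(K,\Lambda)&=\min\{\rho>0:\rho K+\Lambda=\R^n\}
\end{align*}
for the first successive minimum of $K-K$ and for the covering radius of $K$. The arrangement $\rho K+\Lambda$ is a packing exactly for $\rho\leq\lambda(K,\Lambda)$. Hence the affine invariant
\[
\gamma^*(K)=\min_\Lambda\frac{\mu(K,\Lambda)}{\lambda(K,\Lambda)}
\]
is the smallest factor by which the bodies of some lattice packing of $K$ can be enlarged to give a covering. It is called the simultaneous lattice packing and covering constant of $K$; see \cite{Zong02} for a survey.

For centrally symmetric $K$, Rogers \cite{Rogers} proved $\gamma^*(K)\leq 3$, and Butler \cite{Butler} proved $\gamma^*(K)\leq 2+o(1)$ as $n\to\infty$. In the plane the largest value is $3/2$, attained by triangles \cite{Linhart}. Among symmetric planar bodies it is $2(2-\sqrt2)$, attained by the regular octagon \cite{Zong08}. In dimension three, Zong \cite{Zong03} showed $\gamma^*(K)\leq 7/4$ for symmetric $K$, but few exact values are known. Parallelohedra have constant $1$, the ball has constant $\sqrt{5/3}$ \cite{Boroczky}, and Li and Zong \cite{LiZong} proved that the octahedron has constant $7/6$.

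To our knowledge, the case of the tetrahedron $T$ has remained open. A comparison of volumes gives
\begin{equation}\label{eq:density}
\gamma^*(T)^3\geq\frac{\theta_L(T)}{\delta_L(T)},
\end{equation}
where $\theta_L$ and $\delta_L$ are the lattice covering and packing densities. We have $\delta_L(T)=18/49$ by results of Groemer \cite{Groemer} and Hoylman \cite{Hoylman}, and $\theta_L(T)\leq125/63$ by \cite{DF,FFZ}; see \cite{XueTetra} for recent work on $\theta_L(T)$. So \eqref{eq:density} cannot give a lower bound on $\gamma^*(T)$ beyond $1.754\ldots$. Our main result is the sharp bound.

\begin{theo}\label{thm:lower}
Let $T\subset\R^3$ be a tetrahedron and let $\Lambda\subset\R^3$ be a lattice. Then
\[
\mu(T,\Lambda)\geq\frac{11}{6}\,\lambda(T,\Lambda).
\]
\end{theo}

From now on we identify $\R^3$ with $V=\{x\in\R^4:x_1+x_2+x_3+x_4=0\}$, and we take $T=\{x\in V: x_i\geq-1/4,\ 1\leq i\leq 4\}$. The gauge function of $T-T$ is then
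\[
\norm{x}=\frac12\sum_{i=1}^4|x_i|=\sum_{x_i<0}|x_i|.
\]

\begin{theo}\label{thm:examples}
We have $\lambda(T,\Lambda)=6$ and $\mu(T,\Lambda)=11$ for each of the following lattices:
\begin{enumerate}
\item the lattice $\Lambda_1$ with basis $(2,4,-3,-3)$, $(2,-3,4,-3)$, $(2,-3,-3,4)$,
\item the lattice $\Lambda_2=\{x\in V\cap\Z^4:x_2+69x_3+31x_4\equiv0\bmod 111\}$.
\end{enumerate}
In particular, $\gamma^*(T)=11/6$.
\end{theo}

These lattices have index $98$ and $111$ in $V\cap\Z^4$, and so the packings $6T+\Lambda_i$ have densities $18/49$ and $12/37$. Thus $\Lambda_1$ gives the densest lattice packing, whereas $\Lambda_2$ does not. The second lattice belongs to a circulant digraph of diameter $8$ known from the degree-diameter problem \cite{DF,FFZ}.

The constant $11/6$ is the harmonic number $1+\frac12+\frac13$. It also occurs in the work of Xue \cite{XueKappa}, whose averaging argument shows that, for any basis of $\Lambda$, the six Kuhn tetrahedra cannot all be covered by translates of $\rho T$ with $\rho<\frac{11}{6}\lambda(T,\Lambda)$. Covering these six tetrahedra, however, is only a sufficient condition for $\rho T+\Lambda$ to cover space, and so this does not bound $\mu(T,\Lambda)$ from below.

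Theorem \ref{thm:lower} has the following arithmetic consequences.

\begin{cor}\hfill
\begin{enumerate}
\item Let $a_1,\dots,a_4$ be positive integers with greatest common divisor $1$ and Frobenius number $F$. Let $b$ be the least integer having two different representations as a non-negative integer combination of the $a_i$. Then
\[
F+a_1+a_2+a_3+a_4\geq\frac{11}{6}\,b.
\]
\item Let a finite abelian group be generated by three elements, and suppose that each group element is a sum of at most $D$ generators. If different multisets of at most $k$ generators have different sums, then
\[
D+3\geq\frac{11}{6}(k+1).
\]
\end{enumerate}
\end{cor}

For i), take $\Lambda=V\cap(a_1\Z\times\dots\times a_4\Z)$. Then $\lambda(T,\Lambda)=b$, and $\mu(T,\Lambda)=F+a_1+\dots+a_4$ by Kannan's formula \cite{Kannan}. For ii), regard the lattice of relations of the generators as a sublattice of $V\cap\Z^4\cong\Z^3$. It satisfies $\lambda\geq k+1$ and $\mu\leq D+3$, the latter by the rounding argument at the end of Section \ref{sec:examples}.

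We do not classify all extremal lattices, and our proof says nothing about non-lattice packings.

Section \ref{sec:examples} deals with the two lattices of Theorem \ref{thm:examples}. In Section \ref{sec:scarf} we describe the complex of lattice-free homothets of $T$, which is our main tool, and state the two known theorems about it that we use. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. Standard facts on lattices and convex bodies can be found in \cite{GrL}.

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

In view of Theorem \ref{thm:lower}, whose proof does not use this section, it suffices to show $\lambda\geq6$ and $\mu\leq11$ for both lattices. For $\Lambda_1$ we use a known covering criterion, which is credited to Balitskiy in \cite{XueKappa}. We include its short proof.

\begin{lemma}\label{lem:triang}
Suppose that every simplex of a $\Lambda$-periodic triangulation of $V$ with vertex set $\Lambda$ lies in a translate of the convex body $K$. Then $K+\Lambda=V$.
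\end{lemma}

\begin{proof}
For each face $F$ choose $p_F$ with $F\subset K+p_F$, in such a way that $p_{F+v}=p_F+v$ for $v\in\Lambda$. Let $\varphi:V\to V$ send the barycenter of $F$ to $p_F$ and be affine on the simplices of the barycentric subdivision. Since $\varphi(x)-x$ is bounded, $\varphi$ is onto by Brouwer's fixed point theorem. The faces defining one simplex of the subdivision have a common vertex $v$, so $\varphi$ maps this simplex into $v-K$. Hence $\Lambda-K=V$, and thus $K+\Lambda=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For i), let $b_1,b_2,b_3$ be the given basis. A non-zero lattice vector $x=\sum k_ib_i$ equals
\[
(2k,\,7k_1-3k,\,7k_2-3k,\,7k_3-3k),\qquad k=k_1+k_2+k_3,
\]
and we may assume $k\geq0$. For $k=0$ all coordinates are multiples of $7$. For $k=1$ we have $x_1=2$, and another coordinate is at least $4$. For $k=2$ some coordinate is at most $-6$, and for $k\geq3$ we have $x_1\geq6$. So $\norm{x}\geq6$ in all cases.

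Up to lattice translations, the Kuhn triangulation of this basis consists of the six tetrahedra $\conv\{0,b_i,b_i+b_j,b_1+b_2+b_3\}$, $i\neq j$. For $(i,j)=(1,2)$ the vertices are
\[
(0,0,0,0),\quad(2,4,-3,-3),\quad(4,1,1,-6),\quad(6,-2,-2,-2).
\]
They lie in $\{x\in V:x\geq(0,-2,-3,-6)\}$, which is a translate of $11T$. The other five tetrahedra arise by permuting the last three coordinates. Lemma \ref{lem:triang} gives $\mu(T,\Lambda_1)\leq11$.

For ii), the vectors $u=(2,-1,-5,4)$, $v=(4,2,-1,-5)$ and $w=(-3,3,-3,3)$ belong to $\Lambda_2$, and their last three coordinates have determinant $111$. So they form a basis. For $x=\alpha u+\beta v+\kappa w$ we get
\[
\norm{x}\geq\frac12\big(|x_1-x_3|+|x_2-x_4|\big)=\max\{|\alpha+6\beta|,|6\alpha-\beta|\}.
\]
If this maximum is at most $5$, then $37|\alpha|\leq35$ and $37|\beta|\leq35$, so $x$ is a multiple of $w$. As $\norm{w}=6$, we conclude $\lambda(T,\Lambda_2)\geq6$.

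The following table lists pairs $(y,z)$ and the residues $r$ of $31y+69z$ modulo $111$.
{\small
\[
\begin{array}{c|cccccccccc}
(y,z)&(0,0)&(3,2)&(4,0)&(1,3)&(2,1)&(8,0)&(0,2)&(1,0)&(0,7)&(4,2)\\
r&0&9&13&16&20&26&27&31&39&40\\ \hline
(y,z)&(1,5)&(5,0)&(2,3)&(3,1)&(0,4)&(1,2)&(2,0)&(0,1)&(6,0)&(3,3)\\
r&43&44&47&51&54&58&62&69&75&78\\ \hline
(y,z)&(0,6)&(4,1)&(1,4)&(2,2)&(3,0)&(0,3)&(1,1)&(7,0)&(0,8)&(4,3)\\
r&81&82&85&89&93&96&100&106&108&109
\end{array}
\]}%
The intervals $[r,r+8-y-z]$ contain all integers from $0$ to $110$. Hence every point of $V\cap\Z^4$ is congruent modulo $\Lambda_2$ to one with $x_2,x_3,x_4\geq0$ and $x_2+x_3+x_4\leq8$. Splitting these three coordinates into integer and fractional parts, we get the same statement for every point of $V$ with $11$ in place of $8$. This means $\mu(T,\Lambda_2)\leq11$.
\end{proof}

\section{The Scarf complex}\label{sec:scarf}

In this section $\Lambda\subset V$ is \emph{generic}, i.e., no non-zero lattice vector has a vanishing coordinate, and we write $\mu=\mu(T,\Lambda)$. Inequalities between vectors are meant coordinatewise; in particular, $x>m$ means $x_i>m_i$ for all $i$. We describe the signs of a vector by symbols like $(-,-,+,+)$.

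For $m\in\R^4$ let $s(m)=-(m_1+m_2+m_3+m_4)$. If $s(m)>0$, then $\{x\in V:x\geq m\}$ is a translate of $s(m)T$. We call $m$ \emph{free} if no $x\in\Lambda$ satisfies $x>m$. Every translate of $\mu T$ contains a lattice point, and so
\begin{equation}\label{eq:free}
s(m)\leq\mu\quad\text{for every free }m.
\end{equation}

For a finite non-empty set $F\subset\Lambda$ let $m(F)$ be its coordinatewise minimum, and let $s(F)=s(m(F))$. We call $F$ a \emph{face} if $m(F)$ is free. In this case genericity shows that $F=\{x\in\Lambda:x\geq m(F)\}$, and that each point of $F$ is the only minimizer in $F$ of some coordinate. Hence $|F|\leq4$, the points of $F$ are the vertices of $\conv F$, and $\conv F$ contains no other lattice point.

Faces with three points are called \emph{triangles}, and faces with four points \emph{cells}. Two edge vectors of a triangle form a basis of the lattice in their plane. Every face lies in a cell: if one point minimizes two coordinates, lower one of these coordinates of $m(F)$ until a new lattice point is met. The faces form a $\Lambda$-invariant abstract simplicial complex, the \emph{Scarf complex}.

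A vector $v\in\Lambda\setminus\{0\}$ is a \emph{neighbor} if $\{0,v\}$ is a face. Neighbors are primitive and come in pairs $\pm v$. There are finitely many, since $\norm{v}=s(\{0,v\})\leq\mu$. We will use the following two results.

\begin{theo}\label{thm:known}
Let $\Lambda\subset V$ be generic.
\begin{enumerate}
\item {\rm(B\'ar\'any, Howe and Scarf \cite{BHS})} The geometric realization of the Scarf complex is homeomorphic to $\R^3$.
\item {\rm(Scarf \cite{Scarf}, see also \cite{Shallcross})} There is a linear functional $h$ on $V$ with $h(\Lambda)=\Z$ and $|h(v)|\leq1$ for all neighbors $v$.
\end{enumerate}
\end{theo}

Freeness can be tested on neighbors, by the following standard observation.

\begin{lemma}\label{lem:test}
Let $m\leq0$ have a vanishing coordinate. If $m$ is not free, then $v>m$ for some neighbor $v$.
\end{lemma}

\begin{proof}
Among the lattice points $v>m$, all of which are non-zero, choose one of minimal norm. A lattice point $x>m(\{0,v\})$ would satisfy $x>m$ and $\norm{x}<\norm{v}$.
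\end{proof}

Next we sort the neighbors by their signs. Among the lattice vectors whose only positive coordinate is the $i$th one, let $c_i$ be the one of minimal norm. It is a neighbor. If a lattice vector $v$ has $v_i<-\norm{c_i}$, then $-c_i>m(\{0,v\})$. Therefore
\begin{equation}\label{eq:box}
|v_i|<\norm{c_i}\quad\text{for every neighbor }v\neq\pm c_i.
\end{equation}
In particular, every neighbor other than $\pm c_1,\dots,\pm c_4$ has two positive and two negative coordinates. We call vectors with this property \emph{mixed}. The signs of a mixed vector split $\{1,2,3,4\}$ into two pairs, and this partition is its \emph{type}. There are three types, namely $12|34$, $13|24$ and $14|23$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Two neighbors $u,w$ with positive $k$th and $l$th coordinates cannot satisfy both $w_i>u_i$ and $w_j>u_j$, as this would give $w>m(\{0,u\})$. So these neighbors form a chain
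\begin{equation}\label{eq:chain}
-c_i=w^0,\ w^1,\ \dots,\ w^p,\ w^{p+1}=-c_j
\end{equation}
along which the $i$th coordinate increases and the $j$th coordinate decreases. Here $\pm w^1,\dots,\pm w^p$ are the mixed neighbors of type $ij|kl$.

\begin{lemma}\label{lem:triangles}
The triangles in which $0$ minimizes the $k$th and the $l$th coordinate are exactly the sets $\{0,w^\nu,w^{\nu+1}\}$, $0\leq\nu\leq p$.
\end{lemma}

\begin{proof}
The other two vertices of such a triangle belong to the chain. If $u$ precedes $w$ in the chain, then $m(\{0,u,w\})$ has the entries $u_i,w_j,0,0$ in the positions $i,j,k,l$. The neighbors exceeding this vector are the members of the chain strictly between $u$ and $w$. Now apply Lemma \ref{lem:test}.
\end{proof}

This description allows us to compute the average size of a cell. The cancellation in the proof is the one behind the formula for the Hilbert series of a generic monomial or lattice ideal \cite{BPS,PS}.

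\begin{prop}\label{prop:sum}
Let $\pm v^1,\dots,\pm v^N$ be the mixed neighbors. Up to lattice translations there are $N+3$ cells $F_1,\dots,F_{N+3}$, and
\[
\sum_{\nu=1}^{N+3}s(F_\nu)=2\sum_{i=1}^4\norm{c_i}+\sum_{\nu=1}^N\norm{v^\nu}.
\]
\end{prop}

\begin{proof}
Let $G$ be the set of neighbors with positive last coordinate. Every face has exactly one translate of the form $\{0\}\cup A$ with $A\subseteq G$. We have
\begin{equation}\label{eq:alternating}
\sum_{A\subseteq G}(-1)^{|A|}=0\quad\text{and}\quad\sum_{A\subseteq G}(-1)^{|A|}s(\{0\}\cup A)=0.
\end{equation}
Indeed, for each $j$ some element of $G$ has positive $j$th coordinate, and adding it to $A$ or removing it from $A$ does not change the $j$th coordinate of $m(\{0\}\cup A)$.

Fix an order on $G$. If $\{0\}\cup A$ is not a face, then by Lemma \ref{lem:test} there is a first $v\in G$ with $v>m(\{0\}\cup A)$. Adding or removing $v$ does not change $m(\{0\}\cup A)$. Hence the non-faces cancel in pairs, and \eqref{eq:alternating} remains true if we sum over faces only.

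Put $C=\sum_i\norm{c_i}$ and $M=\sum_\nu\norm{v^\nu}$. There are $N+4$ classes of edges, of total size $C+M$. In a triangle exactly one vertex minimizes two coordinates, so Lemma \ref{lem:triangles} lists each class of triangles once. The chain \eqref{eq:chain} contributes $p+1$ triangles of total size
\[
\sum_{\nu=0}^p\big(|w^\nu_i|+|w^{\nu+1}_j|\big)=\norm{c_i}+\norm{c_j}+\sum_{\nu=1}^p\norm{w^\nu}.
\]
Summing over the six pairs $\{i,j\}$ gives $2N+6$ triangles of total size $3C+2M$. By \eqref{eq:alternating}, the number of cells is $1-(N+4)+(2N+6)=N+3$, and their total size is $(3C+2M)-(C+M)=2C+M$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Both $\lambda(T,\Lambda)$ and $\mu(T,\Lambda)$ are continuous and homogeneous in $\Lambda$, and generic lattices are dense. So we may assume throughout this section that
\begin{equation}\label{eq:assume}
\Lambda\text{ is generic},\qquad\lambda(T,\Lambda)=1,\qquad\mu=\mu(T,\Lambda)<2,
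\end{equation}
and we have to show $\mu\geq11/6$. From \eqref{eq:free} and Proposition \ref{prop:sum} we get
\[
\mu\geq\frac{N+8}{N+3},
\]
which settles the case $N\leq3$.

For larger $N$ the average cell can be too small, and we have to locate large cells. We call two mixed neighbors $u,w$ with the same signs \emph{twins} if both $\{0,u,w\}$ and $\{0,-u,-w\}$ are triangles. In Proposition \ref{prop:twins} we find twins whenever $N\geq4$, and in Proposition \ref{prop:final} we show that twins force $\mu\geq11/6$. Together these prove Theorem \ref{thm:lower}.

We begin with two simple facts.

\begin{lemma}\label{lem:basic}
Let $a,b\in\Lambda\setminus\{0\}$.
\begin{enumerate}
\item The vector $m(\{0,a,b,a+b\})$ is not free. In particular, no cell lies in a plane.
\item If $a,b$ are mixed and of different types, then $\lin\{a,b\}$ contains no mixed vector of the third type.
\end{enumerate}
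\end{lemma}

\begin{proof}
For i), we have $s(\{0,a,b,a+b\})=\norm{a}+\norm{b}\geq2>\mu$. A planar cell would be a lattice quadrilateral without further lattice points, and hence a parallelogram.

For ii), we may assume that $a$ has signs $(-,-,+,+)$ and $b$ has signs $(-,+,-,+)$. Suppose that $\alpha a+\beta b$ has signs $(+,-,-,+)$. The four coordinates exclude, in this order, the cases $\alpha,\beta\geq0$; $\alpha<0<\beta$; $\beta<0<\alpha$; and $\alpha,\beta\leq0$.
\end{proof}

The next proposition links the functionals of Theorem \ref{thm:known} ii) to triangles whose reflections are triangles as well.

\begin{prop}\label{prop:plane}
Let $h$ be a linear functional with $h(\Lambda)=\Z$. Then $|h(v)|\leq1$ for all neighbors $v$ if and only if $\ker h$ contains a triangle $F$ such that $-F$ is a triangle too.
\end{prop}

\begin{proof}
Let $X\cong\R^3$ be the geometric realization of the Scarf complex. We call $h(x)$ the height of $x$.

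Suppose first that $|h|\leq1$ on the neighbors. Let $\mathcal C$ be the set of cells having a vertex of positive height, and let $\mathcal Z$ be the set of triangles lying in exactly one cell of $\mathcal C$. Since $X$ is a connected manifold, $\mathcal Z$ is non-empty. Being a boundary modulo $2$, it has an even number of triangles at every edge. A triangle of $\mathcal Z$ has no vertex of positive height, as otherwise both of its cells would belong to $\mathcal C$. It has no vertex of negative height either, because its cell in $\mathcal C$ would then have an edge with height difference at least $2$. So all triangles of $\mathcal Z$ lie in $\ker h$.

Let $\{0,v\}$ be an edge of $\mathcal Z$ of maximal Euclidean length. If $\{0,v,w\}\in\mathcal Z$, then $w$ lies on one of the two lattice lines in $\ker h$ next to $\R v$, and its orthogonal projection to $\R v$ lies strictly between $0$ and $v$. Each of the two lines has at most one such lattice point, and $w\mapsto v-w$ exchanges the lines. By parity, both $F=\{0,v,w\}$ and $v-F$ belong to $\mathcal Z$.

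Conversely, let $F,-F\subset\ker h$ be triangles. Their translates in $\ker h$ form a subcomplex $W$ which is closed in $X$ and homeomorphic to $\R^2$. By Alexander duality, $X\setminus W$ is disconnected. Every point of $X\setminus W$ lies in a cell, and by Lemma \ref{lem:basic} i) it can be joined within $X\setminus W$ to a vertex of non-zero height. Vertices of the same non-zero height can be joined by translates of the edges of $F$.

Let $D\subset\Z$ be the set of non-zero heights of neighbors. It follows that the graph on $\Z\setminus\{0\}$ whose edges are the pairs with difference in $D$ is disconnected. Since $X$ is connected, $D$ generates $\Z$, and so every vertex of this graph is connected to an element of $D$. Any $d,d'\in D$ with $d'\neq-d$ are connected via $d+d'$. Hence the graph would be connected if $D$ contained two different absolute values. Thus $D=\{\pm1\}$.
\end{proof}

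Now we can produce twins.

\begin{prop}\label{prop:twins}
If $N\geq4$, then there are twins.
\end{prop}

\begin{proof}
The mixed neighbors with given signs can be ordered by one of their negative coordinates or by one of their positive coordinates. By \eqref{eq:chain}, this gives two orders up to reversal, and the difference of two such neighbors is mixed and of another type. By Lemma \ref{lem:triangles}, the difference is a neighbor if the two are adjacent in one of the orders, and they are twins if they are adjacent in both.

\smallskip\noindent
1. Suppose that some type $\tau$ has at most one pair of neighbors. Another type, say $12|34$, has at least two pairs. We order the neighbors with signs $(-,-,+,+)$ by their first and by their third coordinate. If the two orders agree up to reversal, we have twins. Otherwise both remaining types occur among the steps of the first order. So there are $u,w$, adjacent in the first order, with $u_1<w_1$ and $w-u$ of type $\tau$.

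Assume that $u,w$ are not adjacent in the second order, and walk from $u$ to $w$ in that order. No intermediate vector has its first coordinate between $u_1$ and $w_1$, and some step increases the first coordinate. This step is a neighbor with the signs of $w-u$, and its third coordinate is smaller in absolute value. So $\tau$ has two pairs of neighbors, a contradiction. Hence $u,w$ are twins.

\smallskip\noindent
2. Now suppose that every type has at least two pairs. Take $h$ from Theorem \ref{thm:known} ii), and triangles $F,-F\subset\ker h$ from Proposition \ref{prop:plane}. After a translation, $F$ has the form given in Lemma \ref{lem:triangles}. If its two non-zero vertices are mixed, they are twins. So we may assume that $F=\{0,a,c\}$, where $c=-c_1$ and $a$ is the first mixed member of the chain \eqref{eq:chain} for $(i,j)=(1,2)$.

The neighbor $b=c-a$ satisfies $b_1<0<b_2$ and $b\neq c$. If $b=c_2$, then $a-F=\{0,a,-c_2\}$ is a triangle. This makes $a$ also the last mixed member of the chain, which is impossible. Thus $b$ is mixed, and we may assume that
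\[
a\text{ has signs }(-,-,+,+),\qquad b\text{ has signs }(-,+,-,+).
\]
The vectors $m(F)=(-\norm{c},a_2,0,0)$ and $m(c-F)=(-\norm{c},0,b_3,0)$ are free. On the other hand, Lemmas \ref{lem:basic} and \ref{lem:test} give a neighbor
\[
x>m(\{0,a,b,c\})=(-\norm{c},a_2,b_3,0).
\]
Hence $x_2,x_3<0$. If $x_1>0$, then $x>(0,-b_2,-a_3,0)$, because $a_2+b_2$ and $a_3+b_3$ are positive. If $x_1<0$, then $x=c_4$, and \eqref{eq:box} gives $x-c>(0,-b_2,-a_3,0)$. In both cases Lemma \ref{lem:test} provides a neighbor
\[
t>(0,-b_2,-a_3,0).
\]
By \eqref{eq:box} it differs from $-c_2$ and $-c_3$, and so it has signs $(+,-,-,+)$.

By Lemma \ref{lem:basic} ii), $h$ has constant sign on the open cone of vectors with these signs. So all neighbors in this cone have the same height. Let $t+v$ be such a neighbor which is adjacent to $t$ in one of the two orders. Then $v=\alpha a+\beta b$, with $\alpha,\beta\in\Z$, is a mixed neighbor, and
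\[
v_2<-t_2<b_2,\qquad v_3<-t_3<a_3.
\]
These inequalities exclude $\alpha\leq0<\beta$ and $\beta\leq0<\alpha$, and \eqref{eq:box} for $i=1$ excludes $\alpha\beta>0$. Therefore $v\in\{-a,-b\}$.

Now let $t+v$ be adjacent to $t$ in the order by the first coordinate. In the order by the second coordinate, $t$ has an adjacent element $t+v'$ on the side of $t+v$. Both $v$ and $v'$ belong to $\{-a,-b\}$, and their second coordinates have the same sign. Hence $v=v'$, and $t,t+v$ are twins.
\end{proof}

For the rest of the section let $q,q'$ be twins, and let $g=q-q'$. After permuting the coordinates we may assume that $q,q'$ have signs $(-,+,-,+)$ and that $g=(d_1,d_2,-d_3,-d_4)$ with all $d_i>0$. We abbreviate
\[
[x_1,x_2,x_3,x_4]=(d_1x_1,d_2x_2,d_3x_3,d_4x_4).
\]
Then there are $\sigma_1,\dots,\sigma_4>0$ with
\begin{align*}
g&=[1,1,-1,-1],\\
q&=[-\sigma_1,\sigma_2+1,-\sigma_3-1,\sigma_4],\\
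q'&=[-\sigma_1-1,\sigma_2,-\sigma_3,\sigma_4+1],
\end{align*}
and the two vectors
\begin{align*}
m^+&=m(\{0,q,q'\})=[-\sigma_1-1,0,-\sigma_3-1,0],\\
m^-&=m(\{0,-q,-q'\})=[0,-\sigma_2-1,0,-\sigma_4-1]
\end{align*}
are free. Let $h$ be the functional with $h(\Lambda)=\Z$ which vanishes on $q$ and $g$ and is positive on the open cone $O$ of vectors with signs $(-,+,+,-)$; it exists by Lemma \ref{lem:basic} ii). The vectors $q,g$ form a basis of $\Lambda\cap\ker h$, and Proposition \ref{prop:plane} gives
\begin{equation}\label{eq:height}
|h(v)|\leq1\quad\text{for all neighbors }v.
\end{equation}

Let $\A$ be the set of lattice points $t=[-\tau_1,\tau_2,\tau_3,-\tau_4]$ of height $1$ with
\[
\sigma_1<\tau_1<\sigma_1+1,\qquad\tau_2>0,\qquad\tau_3>-\sigma_3-1,\qquad0<\tau_4<1,
\]
and let $\B$ be the set of lattice points $z=[-\zeta_1,\zeta_2,\zeta_3,-\zeta_4]$ of height $1$ with
\[
\zeta_1>0,\qquad\sigma_2<\zeta_2<\sigma_2+1,\qquad0<\zeta_3<1,\qquad\zeta_4>-\sigma_4-1.
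\]
Direct substitution shows that each of the following two changes of notation leads to a setting of the same form.
\begin{itemize}
\item[(S1)] Exchange the coordinates $1\leftrightarrow2$ and $3\leftrightarrow4$, and replace $(g,q,q',h)$ by $(g,-q',-q,-h)$. Then $(\A,\B)$ becomes $(-\B,-\A)$.
\item[(S2)] Exchange the coordinates $1\leftrightarrow4$ and $2\leftrightarrow3$, and replace $(g,q,q',h)$ by $(-g,-q,-q',h)$. Then $(\A,\B)$ becomes $(\A-q,\B-q')$.
\end{itemize}
In both cases the numbers $d_i$ and $\sigma_i$ are permuted along with the coordinates.

The set $\A$ records the obstacles to the parallelogram $\{0,g,q',q\}$ being a cell. Put
\[
m^0=m(\{0,g,q',q\})=[-\sigma_1-1,0,-\sigma_3-1,-1].
\]

\begin{lemma}\label{lem:AB}\hfill
\begin{enumerate}
\item Every neighbor $x>m^0$ belongs to $\A$. The sets $\A$ and $\B$ are non-empty.
\item For $t\in\A$ and $z\in\B$ we have $z-t\in\{q',-q\}\cup\Z g$.
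\end{enumerate}
\end{lemma}

\begin{proof}
For i), let $x>m^0$ be a neighbor. Since $m^+$ and $m^-+q=[-\sigma_1,0,-\sigma_3-1,-1]$ are free, we have $x_4<0$ and $x_1<q_1$. So $x$ satisfies the inequalities defining $\A$. If $x_3>0$, then $x\in O$. If $x_3<0$, then $x=c_2$, and $x-q\in O$ by \eqref{eq:box}. In both cases $h(x)>0$, and so $h(x)=1$ by \eqref{eq:height}. Such a neighbor exists by Lemmas \ref{lem:basic} and \ref{lem:test}. Hence $\A\neq\emptyset$, and (S1) gives $\B\neq\emptyset$.

For ii), write $z-t=\alpha q+\beta g$ with $\alpha,\beta\in\Z$. The four coordinates yield
\begin{align*}
\beta&<(\alpha+1)\sigma_1+1,&\beta&<(1-\alpha)(\sigma_2+1),\\
\beta&>-(\alpha+1)(\sigma_3+1)-1,&\beta&>(\alpha-1)\sigma_4-2.
\end{align*}
For $\alpha\geq1$ the right column forces $(\alpha,\beta)=(1,-1)$. For $\alpha\leq-1$ the left column forces $(\alpha,\beta)=(-1,0)$.
\end{proof}

Next we determine the obstacles to the parallelogram spanned by $g$ and a point of $\A$.

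\begin{lemma}\label{lem:second}
Let $t\in\A$ with $\tau_2<\sigma_2+1$ and $\tau_3>0$, and let $w$ be a neighbor with
\[
w>m(\{0,g,t,g+t\})=[-\tau_1,0,-1,-1-\tau_4].
\]
Then $w=t+\alpha q+\beta g$ with integers $\alpha,\beta\geq1$ such that
\begin{equation}\label{eq:obstacle}
\beta>\alpha\sigma_1\quad\text{and}\quad\tau_3>\alpha(\sigma_3+1)+\beta-1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:height} we can write $w=\varepsilon t+\alpha q+\beta g$ with $\varepsilon\in\{-1,0,1\}$ and $\alpha,\beta\in\Z$.

Suppose that $\varepsilon\leq0$. The second and the third coordinate give
\[
\alpha(\sigma_2+1)+\beta>0,\qquad\alpha(\sigma_3+1)+\beta<1,
\]
and so $\alpha\neq0$. If $\alpha\geq1$, then $\beta<0$. Hence $w_4>0$ and $w>m^+$, which is impossible. If $\alpha\leq-1$, then $\beta\geq|\alpha|+1$, whereas the fourth coordinate gives $\beta<1+(1-\varepsilon)\tau_4<2-\varepsilon$. This leaves only $(\varepsilon,\alpha,\beta)=(-1,-1,2)$. But then $w-g=-t-q'>m^-$. Here the first and the fourth coordinate are read off from $-t-q'$, and the other two follow from the hypothesis on $w$. This is impossible as well.

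So $\varepsilon=1$. The first and the fourth coordinate give $\alpha\sigma_1<\beta<1+\alpha\sigma_4$, and hence $\alpha\neq0$. If $\alpha\leq-1$, then $\beta\leq0$, and $\tau_2<\sigma_2+1$ leads to $w_2<0$. Thus $\alpha\geq1$, and so $\beta\geq1$. The third coordinate gives the last inequality in \eqref{eq:obstacle}.
\end{proof}

It remains to combine these lemmas.

\begin{prop}\label{prop:final}
If there are twins, then $\mu\geq11/6$.
\end{prop}

\begin{proof}
Let $t\in\A$ and $z\in\B$. If $z-t=q'$, then $0<\tau_2<1$ and $\sigma_3<\tau_3<\sigma_3+1$. So Lemma \ref{lem:second} applies, and \eqref{eq:obstacle} has no solution. By Lemma \ref{lem:test} the vector $m(\{0,g,t,g+t\})$ is then free, contrary to Lemma \ref{lem:basic} i). The case $z-t=-q$ is turned into this one by (S2).

Thus $\B-\A\subset\Z g$ by Lemma \ref{lem:AB} ii). As $0<\tau_4<1$ and $0<\zeta_3<1$, it follows that
\[
\A=\{t\},\qquad\B=\{z\},\qquad z=t+kg\quad\text{with }k\in\Z.
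\]
The change (S2) replaces $k$ by $-k-1$, and so we may assume $k\geq0$. The change (S1) preserves $k$. Comparing the coordinates of $t$ and $z$ we find
\begin{equation}\label{eq:k}
k<\sigma_1+1,\qquad\tau_2<\sigma_2+1,\qquad k<\tau_3<k+1.
\end{equation}
In particular, $t\in O$, and we have
\[
\norm{t}=d_1\tau_1+d_4\tau_4,\qquad\norm{g}=d_3+d_4,\qquad\norm{q'}=d_1(\sigma_1+1)+d_3\sigma_3.
\]
Each of these norms is at least $1$.

By Lemma \ref{lem:AB} i), no neighbor other than $t$ can exceed $m^0$. So Lemma \ref{lem:test} shows that
\[
m^1=[-\tau_1,0,-\sigma_3-1,-1]\quad\text{and}\quad m^2=[-\sigma_1-1,0,-\sigma_3-1,-\tau_4]
\]
are free. Therefore
\begin{equation}\label{eq:first}
2\mu\geq s(m^1)+s(m^2)=\norm{t}+\norm{g}+\norm{q'}+d_3\sigma_3+d_3\geq3+d_3\sigma_3+d_3.
\end{equation}
Next we claim that
\begin{equation}\label{eq:second}
\mu\geq2-d_4\sigma_4.
\end{equation}
For $\sigma_4>1$ this follows from $s(m^2)=\norm{g}+\norm{q'}-d_4(1-\tau_4)$. For $\sigma_4\leq1$ we consider
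\[
m^3=[-\tau_1,0,-1,\sigma_4-1-\tau_4]\leq0,
\]
which has $s(m^3)=\norm{g}+\norm{t}-d_4\sigma_4$. It suffices to show that $m^3$ is free.

Otherwise there is a neighbor $w>m^3$, and by \eqref{eq:k} it has the form described in Lemma \ref{lem:second}. From \eqref{eq:obstacle} and \eqref{eq:k} we get
\[
\beta>\alpha(k-1)\quad\text{and}\quad k\geq\alpha+\beta-1.
\]
For $\alpha\geq2$ this gives $k\geq\beta+1\geq2$ and then $\beta>2k-2\geq k$, a contradiction. For $\alpha=1$ we have $w_4=d_4(\sigma_4-\beta-\tau_4)\leq m^3_4$, which is again a contradiction. This proves \eqref{eq:second}.

Applying (S1) to \eqref{eq:first} and \eqref{eq:second}, we also obtain
\[
2\mu\geq3+d_4\sigma_4+d_4\quad\text{and}\quad\mu\geq2-d_3\sigma_3.
\]
The sum of these four inequalities is
\[
6\mu\geq10+d_3+d_4=10+\norm{g}\geq11.\qedhere
\]
\end{proof}

\end{document}
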